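\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\numberwithin{lem}{section}
\numberwithin{prop}{section}

\begin{document}
\title[Mixed moments via Cauchy's theorem]{Mixed moments of the Riemann zeta function via Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 11M06; Secondary 11D75}
\keywords{Riemann zeta function, mixed moments, $abc$ conjecture}

\begin{abstract}
We give a short proof of Pliego's asymptotic formula for a mixed third moment of the Riemann zeta function, using neither the approximate functional equation nor the stationary phase method. We recover the unconditional error term, and remove one of the two error terms obtained under a weak form of the $abc$ conjecture.
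\end{abstract}
\maketitle

\section{Introduction}

The second and fourth moments of $\zeta(1/2+it)$ were evaluated by Hardy and Littlewood \cite{HL} and by Ingham \cite{Ing}. In those integrals every factor moves along the critical line at the same speed. Pliego \cite{Pli} studied a third moment in which the speeds differ, namely
$$I_{a,b,c}(T)=\int_{0}^{T}\zeta(1/2+iat)\zeta(1/2-ibt)\zeta(1/2-ict)\,dt.$$
When $0<a<c\leq b$, the main term involves the constant
\begin{equation}\label{sigma}
\sigma_{a,b,c}=\sum_{\substack{k,m,n\in\mathbb{N}\\ k^{a}=m^{b}n^{c}}}(kmn)^{-1/2}.
\end{equation}
The error term depends on how close $k^{a}$ can be to $m^{b}n^{c}$ without being equal to it. For this reason Pliego introduced the following consequence of the $abc$ conjecture.

\begin{conj}\label{conj}
Fix $a,b,c\in\mathbb{N}$ and $\varepsilon>0$. All $k,m,n\in\mathbb{N}$ with $k^{a}\neq m^{b}n^{c}$ satisfy
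$$\lvert k^{a}-m^{b}n^{c}\rvert\gg k^{a-1-\varepsilon}(mn)^{-1}.$$
\end{conj}

Our purpose is to give a short proof of the main theorem of \cite{Pli}, in a slightly stronger form. Throughout, we put $\eta=1$ if $b=c$ and $\eta=0$ otherwise.

\begin{thm}\label{main}
Let $a,b,c$ be integers with $2\leq a<c\leq b$. Then the series \eqref{sigma} converges to a computable constant $\sigma_{a,b,c}>1$, and for large $T$ one has
\begin{equation}\label{uncond}
I_{a,b,c}(T)=\sigma_{a,b,c}T+O\big(T^{1-1/(2a)+1/(2c)}(\log T)^{\eta}\big).
\end{equation}
Under Conjecture \ref{conj} one has
\begin{equation}\label{cond}
I_{a,b,c}(T)=\sigma_{a,b,c}T+O\big(T^{1/2+a/(a+c)+\varepsilon}\big).
\end{equation}
\end{thm}

This contains \cite[Theorem 1.1]{Pli}. The conditional formula there has an additional error term $T^{3/4}\log T$, so \eqref{cond} is sharper when $c>3a$. The same argument gives two further statements.

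\begin{thm}\label{second}
If $b,c$ are integers with $1<c\leq b$, then
$$I_{1,b,c}(T)=\zeta\big((1+b)/2\big)\zeta\big((1+c)/2\big)T+O\big(T^{1/2+1/(2c)}(\log T)^{2+\eta}\big).$$
If $a,b,c$ are any real numbers with $0<a<c\leq b$, then $I_{a,b,c}(T)\sim\sigma_{a,b,c}T$.
\end{thm}

The first statement contains \cite[Theorem 1.2]{Pli} and improves it when $c\geq 3$. For algebraic coefficients the second was proved in \cite{Pli}, with a quantitative error term. That paper also treats the case $a=c$, which we do not consider.

The proof in \cite{Pli} applies the approximate functional equation to each of the three factors. This produces eight integrals, whose analysis requires derivative tests in a number of ranges and the stationary phase method. To reach the conditional bound, terms coming from stationary points are then cancelled against terms coming from the truncation of the diagonal. The same expansion is used for twisted moments in \cite{Pli2}. A second treatment of $I_{a,b,c}(T)$, in \cite{Pli3}, constructs an approximate functional equation for the whole product and again uses stationary phase.

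We instead move the line of integration until the second and third factors are absolutely convergent Dirichlet series. Since $a<c$, the first factor is then still inside the critical strip, on a line of real part $\beta$ close to $1/2-a/(2c)$. What remains is a twisted \emph{first} moment of $\zeta$, which can be evaluated with an error $O(T^{1-\beta}\log T)$ that is uniform in the twist. Absolute convergence lets us sum this error trivially, and the series \eqref{sigma} appears complete, with no truncation to undo.

The tools are classical. Shifting into a region of absolute convergence is a standard device, and our first moment formula is similar in spirit to Gonek's uniform version of Landau's formula \cite{Gon}. Twisted first moments are commonly computed from \eqref{approx} below, as in \cite{Sou}. The treatment of the off-diagonal terms follows \cite[Section 3]{Pli}: isolating the integer nearest to $m^{b/a}n^{c/a}$, the two lower bounds for its distance from that number, and the division of the sum at $m^{b}n^{c}=T$ all come from there. Our contribution is the direct reduction to these terms. No result of \cite{Pli} is used in the proofs.

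Section \ref{prelim} states the two facts about $\zeta(s)$ that we quote, and evaluates the twisted first moment. Section \ref{cauchy} carries out the contour shift. In Section \ref{off} we bound the off-diagonal terms and deduce both theorems.

We denote by $[x]$ the integer nearest to $x$, taking the smaller one in case of a tie. The parameter $T$ is large in terms of $a,b,c$. Implicit constants may depend on $a,b,c$ and on $\varepsilon$, which is an arbitrary positive number.

\section{Preliminary manoeuvres}\label{prelim}

The first fact we need is the simplest approximation of $\zeta(s)$ by a partial sum \cite[Theorem 4.11]{Tit}. For fixed $\beta_{0}>0$ one has
\begin{equation}\label{approx}
\zeta(s)=\sum_{k\leq X}k^{-s}-\frac{X^{1-s}}{1-s}+O\big(X^{-\operatorname{Re}s}\big),
\end{equation}
uniformly for $X\geq 1$, $\beta_{0}\leq\operatorname{Re}s\leq 1/2$ and $\lvert\operatorname{Im}s\rvert\leq X$. The second is the Weyl bound, extended off the critical line by convexity \cite[\S 5.1 and Theorem 5.5]{Tit}. Uniformly for $\lvert t\rvert\geq 1$ and $\sigma\geq 0$ one has
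\begin{equation}\label{weyl}
\zeta(\sigma+it)\ll
\begin{cases}
\lvert t\rvert^{1/2-2\sigma/3+\varepsilon}&\text{if }0\leq\sigma\leq 1/2,\\
\lvert t\rvert^{1/6+\varepsilon}&\text{if }\sigma\geq 1/2.
\end{cases}
\end{equation}
We shall also use twice the following consequence of the mean value theorem:
\begin{equation}\label{log}
\lvert\log(x/y)\rvert\geq\frac{\lvert x-y\rvert}{\max(x,y)}\qquad(x,y>0).
\end{equation}

\begin{lem}\label{first}
Fix $a>0$ and $\beta_{0}>0$. Let $\beta_{0}\leq\beta\leq 1/2$, let $u\geq 1$ be real, and put $N=[u]$. Then, uniformly in $\beta$ and $u$,
$$\int_{1}^{T}\zeta(\beta+iat)u^{iat}\,dt=N^{-\beta}\int_{1}^{T}(u/N)^{iat}\,dt+O\big(T^{1-\beta}\log T\big).$$
\end{lem}

\begin{proof}
Take $s=\beta+iat$ and $X=aT$ in \eqref{approx}. For $1\leq t\leq T$ the last two terms there are $O(T^{1-\beta}/t)$, so the integral on the left equals
$$\sum_{k\leq X}k^{-\beta}\int_{1}^{T}(u/k)^{iat}\,dt+O\big(T^{1-\beta}\log T\big).$$
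If $k\neq N$ then $\lvert k-u\rvert\geq\lvert k-N\rvert/2$. Since $\max(k,u)\leq k+\lvert k-u\rvert$, it follows from \eqref{log} that
$$\int_{1}^{T}(u/k)^{iat}\,dt\ll\frac{1}{\lvert\log(u/k)\rvert}\leq 1+\frac{2k}{\lvert k-N\rvert}.$$
The terms with $k\neq N$ therefore contribute
$$\ll\sum_{k\leq X}k^{-\beta}+X^{1-\beta}\sum_{\substack{k\leq X\\ k\neq N}}\frac{1}{\lvert k-N\rvert}\ll T^{1-\beta}\log T.$$
This is uniform in $N$, because the last sum has at most $X$ terms and each denominator occurs at most twice. If $N\leq X$, the term $k=N$ is the stated main term. If $N>X$, the stated main term is $O(TX^{-\beta})=O(T^{1-\beta})$, so it may be inserted at no cost.
\end{proof}

\section{An application of Cauchy's theorem}\label{cauchy}

In this section $a,b,c$ are real numbers with $0<a<c\leq b$. To each pair $(m,n)\in\mathbb{N}^{2}$ we attach the quantities
$$u=m^{b/a}n^{c/a},\qquad N=[u],\qquad P=mnu.$$
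Since $u\geq 1$, we have $u/2\leq N\leq 2u$. Since $P\geq(mn)^{(a+c)/a}$, we also have
\begin{equation}\label{conv}
\sum_{m,n}P^{-\lambda}<\infty\qquad\text{whenever }\lambda>\frac{a}{a+c},
\end{equation}
and in particular for $\lambda=1/2$. The series \eqref{sigma} is the sum of $P^{-1/2}$ over the pairs with $u=N$, so it converges. The remaining pairs give rise to the off-diagonal sum
$$R(T)=\sum_{\substack{m,n\\ u\neq N}}P^{-1/2}\min\Big(T,\frac{1}{\lvert\log(u/N)\rvert}\Big).$$

\begin{prop}\label{reduction}
One has
$$I_{a,b,c}(T)=\sigma_{a,b,c}T+O\big(R(T)+T^{1/2+a/(2c)}(\log T)^{2+\eta}\big).$$
\end{prop}

\begin{proof}
Put
$$\delta=\frac{1}{2c}+\frac{1}{\log T},\qquad\beta=\frac{1}{2}-a\delta.$$
Then $(c-a)/(4c)\leq\beta\leq 1/2$ for large $T$, and $T^{1-\beta}=e^{a}T^{1/2+a/(2c)}$. The integrand of $I_{a,b,c}(T)$ is $F(it)$, where
$$F(s)=\zeta(1/2+as)\zeta(1/2-bs)\zeta(1/2-cs).$$
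The poles of $F$ are real, so we may apply Cauchy's theorem to the rectangle with vertices $i$, $iT$, $-\delta+iT$ and $-\delta+i$. The lower side contributes $O(1)$, as does the range $0\leq t\leq 1$ in $I_{a,b,c}(T)$. On the upper side, \eqref{weyl} gives
$$F(s)\ll T^{1/2-2\beta/3+1/6+1/6+\varepsilon}\ll T^{1/2+a/(3c)+\varepsilon}.$$
Taking $\varepsilon$ small, we deduce that
\begin{equation}\label{shift}
I_{a,b,c}(T)=\int_{1}^{T}F(-\delta+it)\,dt+O\big(T^{1/2+a/(2c)}\big).
\end{equation}

Since $b\delta\geq c\delta>1/2$, the last two factors of $F$ may be expanded on the new line. This gives
$$F(-\delta+it)=\sum_{m,n}w_{m,n}\,\zeta(\beta+iat)u^{iat},\qquad w_{m,n}=m^{-1/2-b\delta}n^{-1/2-c\delta}=P^{-1/2}u^{\beta},$$
where the weights satisfy
$$\sum_{m,n}w_{m,n}=\zeta\Big(\frac{1}{2}+\frac{b}{2c}+\frac{b}{\log T}\Big)\zeta\Big(1+\frac{c}{\log T}\Big)\ll(\log T)^{1+\eta}.$$
We may therefore integrate term by term in \eqref{shift}, and Lemma \ref{first} yields
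$$I_{a,b,c}(T)=\sum_{m,n}P^{-1/2}\int_{1}^{T}(u/N)^{\beta+iat}\,dt+O\big(T^{1/2+a/(2c)}(\log T)^{2+\eta}\big).$$
The pairs with $u=N$ contribute exactly $\sigma_{a,b,c}(T-1)$. Since $u/N\leq 2$, the others contribute $O(R(T))$.
\end{proof}

\section{Off-diagonal contribution and proof of Theorem \ref{main}}\label{off}

It remains to bound $R(T)$, and it is here that we need the coefficients to be integers. We write
$$\kappa=\frac{1}{2a}-\frac{1}{2c}.$$

\begin{lem}\label{offdiag}
Let $a,b,c\in\mathbb{N}$ satisfy $a<c\leq b$. Then $R(T)\ll T^{1-\kappa}(\log T)^{\eta}$. Under Conjecture \ref{conj} one has $R(T)\ll T^{1/2+a/(a+c)+\varepsilon}$.
\end{lem}

\begin{proof}
If $u\neq N$ then $D=N^{a}-u^{a}=N^{a}-m^{b}n^{c}$ is a non-zero integer. Applying \eqref{log} to $u^{a}$ and $N^{a}$, and recalling that $N\asymp u$, we obtain
\begin{equation}\label{spacing}
\frac{1}{\lvert\log(u/N)\rvert}\ll\frac{u^{a}}{\lvert D\rvert}.
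\end{equation}

For the first assertion we use only that $\lvert D\rvert\geq 1$. As $1/2+c/(2a)=1+c\kappa$, this gives
$$R(T)\ll\sum_{m}m^{-1/2-b/(2a)}\sum_{n}n^{-1-c\kappa}\min(T,m^{b}n^{c}).$$
Note that $0<\kappa<1$. If $m^{b}>T$, the inner sum is $O(T)$. Otherwise we put $Y=(T/m^{b})^{1/c}\geq 1$, and the inner sum is
$$m^{b}\sum_{n\leq Y}n^{c(1-\kappa)-1}+T\sum_{n>Y}n^{-1-c\kappa}\ll TY^{-c\kappa}=T^{1-\kappa}m^{b\kappa}.$$
Hence
\begin{align*}
R(T)&\ll T^{1-\kappa}\sum_{m^{b}\leq T}m^{-1/2-b/(2c)}+T\sum_{m^{b}>T}m^{-1/2-b/(2a)}\\
&\ll T^{1-\kappa}(\log T)^{\eta}+T^{1-1/(2a)+1/(2b)}.
\end{align*}
The last term is at most $T^{1-\kappa}$ because $b\geq c$, and the first assertion follows.

Now assume Conjecture \ref{conj}. Applied with $k=N$, it shows that the right side of \eqref{spacing} is $\ll u^{1+\varepsilon}mn\leq P^{1+\varepsilon}$. We finish with Rankin's trick. Put $\theta=1/2+a/(a+c)+\varepsilon$. Since $a<c$, we may suppose that $\varepsilon$ is so small that $\theta<1$. Then $\min(x,y)\leq x^{\theta}y^{1-\theta}$ for $x,y>0$, and so
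$$R(T)\ll T^{\theta}\sum_{m,n}P^{-1/2+(1+\varepsilon)(1-\theta)}=T^{\theta}\sum_{m,n}P^{-a/(a+c)-\varepsilon\theta}.$$
The last series converges by \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in Section \ref{cauchy} that \eqref{sigma} converges. Its sum is computable, since its tails are bounded by those of $\sum_{m,n}(mn)^{-(a+c)/(2a)}$. The triples $(1,1,1)$ and $(2^{b},2^{a},1)$ show that $\sigma_{a,b,c}>1$.

We now insert Lemma \ref{offdiag} into Proposition \ref{reduction}. Since $2\leq a<c$, we have
$$\frac{1}{2}+\frac{a}{2c}=1-a\kappa<1-\kappa\qquad\text{and}\qquad\frac{1}{2}+\frac{a}{2c}<\frac{1}{2}+\frac{a}{a+c}.$$
The term $T^{1/2+a/(2c)}(\log T)^{2+\eta}$ is thus absorbed by either bound for $R(T)$. This proves \eqref{uncond} and \eqref{cond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
If $a=1$ and $b,c\in\mathbb{N}$, then $u$ is always an integer. Hence $R(T)=0$ and $\sigma_{1,b,c}=\zeta\big((1+b)/2\big)\zeta\big((1+c)/2\big)$. For real $0<a<c\leq b$, each term of the series for $R(T)/T$ is at most $P^{-1/2}$ and tends to zero as $T\to\infty$. Hence $R(T)=o(T)$ by \eqref{conv} and dominated convergence. Both statements now follow from Proposition \ref{reduction}.
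\end{proof}

\begin{thebibliography}{9}

\bibitem{Gon} S. M. Gonek, \emph{An explicit formula of Landau and its applications to the theory of the zeta-function}, Contemp. Math. \textbf{143} (1993), 395--413.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Contributions to the theory of the Riemann zeta-function and the theory of the distribution of primes}, Acta Math. \textbf{41} (1918), 119--196.

\bibitem{Ing} A. E. Ingham, \emph{Mean-value theorems in the theory of the Riemann zeta-function}, Proc. London Math. Soc. (2) \textbf{27} (1928), 273--300.

\bibitem{Pli} J. Pliego, \emph{Mixed moments of the Riemann zeta function}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{26} (2025), 201--244. Numbering refers to arXiv:2210.15321.

\bibitem{Pli2} J. Pliego, \emph{Twisted mixed moments of the Riemann zeta function}, arXiv:2211.11450.

\bibitem{Pli3} J. Pliego, \emph{Estimates for a three-dimensional exponential sum with monomials}, J. Th\'eor. Nombres Bordeaux \textbf{36} (2024), 725--766.

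\bibitem{Sou} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. \textbf{342} (2008), 467--486.

\bibitem{Tit} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
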